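# A short proof of Burnol's adelic causality criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burnol attached to each global field a Lax–Phillips scattering system that is causal if and only if the Riemann Hypothesis holds for all abelian L-functions of the field. His proof rests on the Beurling–Lax theorem and inner–outer factorization. We give a proof that uses no Hardy space theory and no conditional growth estimates. The hard direction follows by dominated convergence from an explicit approximate inverse of $L(s)$, obtained by truncating the product for $\xi(s+2)/\xi(s)$. The other direction is a comparison of two linear functionals. We also correct a definition for function fields without a place of degree one.

## 1. The theorem

Let $K$ be a global field, $\mathbb A$ its adele ring, and $C=\mathbb A^\times/K^\times$ its idele class group. Let $\mathcal F$ be the self-dual Fourier transform on $\mathbb A$, for an additive character trivial on $K$. For a Bruhat–Schwartz function $\varphi$ on $\mathbb A$ and $u\in C$, put
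$$
\theta_\varphi(u)=\sum_{x\in K^\times}\varphi(xu),\qquad
E\varphi(u)=|u|^{1/2}\theta_\varphi(u)-|u|^{-1/2}\int_{\mathbb A}\varphi .
$$
Let $\mathcal S_{\le1}$ be the set of those $\varphi$ supported in some box
$$
P(v)=\{x\in\mathbb A:\ |x_\nu|_\nu\le |v_\nu|_\nu\text{ for all }\nu\},\qquad v\in\mathbb A^\times,\ |v|\le1 .
$$
Define the following closed subspaces of $L^2(C)$:
$$
\Delta=\overline{\operatorname{span}}\,E(\mathcal S_{\le1}),\qquad
\mathcal D_+=\Delta^\perp,\qquad
\mathcal D_-=\{E\varphi:\mathcal F\varphi\in\mathcal S_{\le1}\}^\perp ,
$$
$$
W=\{w\in L^2(C):\ w(u)=c(w)\,|u|^{-1/2}\text{ on }|u|>1,\text{ for some constant }c(w)\}.
$$

**Theorem.** *For every global field $K$ the following are equivalent.*

* **(a)** *The Riemann Hypothesis (RH) holds for all abelian L-functions of $K$.*
* **(b)** $\mathcal D_-\perp\mathcal D_+$.
* **(c)** $\Delta=W$.

The equivalence (a)⇔(b) is the main theorem of Burnol [4]. The equivalence (a)⇔(c) is his closure criterion (see §6.1). Hecke characters of infinite order are included.

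We write $|v|\le1$, as Burnol does in his later account for number fields [6, §2], whereas [4] has $|v|=1$. The two conditions define the same set $\mathcal S_{\le1}$ unless $K$ is a function field with no place of degree one. For those fields the statement with $|v|=1$ is false (§6.3).

### Previous proofs

The only earlier proof of the adelic theorem that I know is Burnol's. It determines $\Delta$ by the Beurling–Lax theorem and the canonical factorization of Hardy functions. It constructs the Blaschke product of the zeros with $\operatorname{Re}s>1/2$, excludes singular inner factors on the critical line and at infinity, and then computes the scattering operator.

The theorem is modelled on the criterion of Nyman [10] and Beurling [3] for $\zeta$. De Roton [11] extended that criterion to a large class of Dirichlet series, again using the structure of the Hardy space.

For $\zeta$, Báez-Duarte [1] proved a stronger, discrete criterion without invariant subspaces. Burnol [5] and Bagchi [2] streamlined his argument. These proofs approximate $1/\zeta$ by Möbius sums. They need Littlewood-type estimates for those sums under RH, growth bounds for $\zeta$, and estimates for the gamma factor. As Bagchi points out [2, Remark 6], Phragmén–Lindelöf arguments remain hidden in the conditional estimates.

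### What is new

The main new step is the Lemma of §4. Under RH it gives, by an explicit formula, superpositions of contractions whose multipliers $m_n$ satisfy
$$
|m_nL|\le1,\qquad m_nL\to1\quad\text{almost everywhere on the critical line.}
$$
Its few lines of proof replace the invariant subspace and factorization theory of [4], and they need none of the estimates of [1, 2, 5]. The converse is proved without a scattering operator. The only arithmetic input beyond [4] is the classical, unconditional Hadamard product of a Hecke L-function. Burnol's intermediate description of $\Delta$ by a Blaschke product is neither needed nor reproved.

The idea of using approximate inverses comes from [1, 2, 5]. Comparing horizontal shifts of $\xi$ factor by factor is a familiar way to prove inequalities [2, 8, 12]. Here the factors themselves form the approximate inverse. Evaluation at a zero, used in §3, is the usual device for the easy half of Nyman's criterion.

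## 2. Preliminaries

Fix a splitting $C=C^1\times N$, where $C^1=\{|u|=1\}$ is compact. Here $N=\mathbb R_{>0}$ for a number field, and $N=q^{\mathbb Z}$ for a function field with constant field $\mathbb F_q$. Give $C^1$ mass one, and give $N$ the measure $d^\times r=dr/r$ or counting measure. Write
$$
If(u)=f(1/u),\qquad U(a)f(u)=f(u/a).
$$

Throughout, $\chi$ is a character of $C^1$, extended trivially to $N$. Put $\delta=1$ if $\chi=1$, and $\delta=0$ otherwise. Up to vertical shifts, the abelian L-functions of $K$ are the Euler products
$$
L(s,\chi)=\prod_{\nu\text{ finite, unramified}}\bigl(1-\chi(\pi_\nu)q_\nu^{-s}\bigr)^{-1}.
$$

We use three textbook facts, all unconditional. See [13], [14, Ch. VII], [9, Chs. XIV and XVII] and [7, Ch. 5].

**(F1) Poisson summation.** The function $\theta_\varphi$ is continuous and decreases rapidly as $|u|\to\infty$, and $E\mathcal F=IE$.

**(F2) Tate's integral.** For $\operatorname{Re}s>1$ the integral
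$$
Z(\varphi,\chi,s)=\int_C\theta_\varphi(u)\chi(u)|u|^s\,d^\times u
$$
converges absolutely. If $\varphi=\prod\varphi_\nu$, it is a positive constant times $\prod_\nu\int_{K_\nu^\times}\varphi_\nu(x)\chi_\nu(x)|x|_\nu^s\,d^\times x$. For every $\varphi$, the quotient $Z(\varphi,\chi,s)/L(s,\chi)$ extends holomorphically to $\operatorname{Re}s>0$.

**(F3) The product over the zeros.** For a number field of degree $d$ there are $\kappa_1,\dots,\kappa_d$ with $\operatorname{Re}\kappa_k\ge0$ such that
$$
\xi(s)=(s(s-1))^\delta\,L(s,\chi)\prod_{k=1}^d\Gamma\Bigl(\frac{s+\kappa_k}2\Bigr)
$$
is entire of order one. Thus, if $\xi(0)\ne0$, it has the Hadamard product
$$
\xi(s)=\xi(0)e^{bs}\prod_j(1-s/\rho_j)e^{s/\rho_j}.
$$
For a function field, put $z=q^{1/2-s}$ and $Q(z)=\bigl((1-q^{1/2}z)(1-q^{-1/2}z)\bigr)^\delta$. Then
$$
\xi(s)=Q(z)L(s,\chi)=\prod_j(1-\alpha_jz)
$$
is a polynomial in $z$. In both cases the zeros of $\xi$ are symmetric about the critical line $\operatorname{Re}s=\frac12$, and $L(s,1)$ has a simple pole at $s=1$.

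RH for $L(s,\chi)$ says that all zeros of $\xi$ lie on the critical line. By symmetry, this is equivalent to $L(s,\chi)\neq0$ for $\operatorname{Re}s>\frac12$.

**First consequences.** By (F1), $E\varphi(u)=O(\min(|u|^{1/2},|u|^{-1/2}))$. So $E\varphi\in L^1\cap L^2$, and (F1) also gives $\mathcal D_-=I\mathcal D_+$. Since $U(a)E\varphi=E\bigl(|a|^{-1/2}\varphi(\cdot/a)\bigr)$, the set $E(\mathcal S_{\le1})$ is stable under $U(a)$ for $|a|\le1$.

If $\varphi\in\mathcal S_{\le1}$, the product formula gives $\theta_\varphi(u)=0$ for $|u|>1$. Hence
$$
\Delta\subset W,\qquad c(E\varphi)=-\int_{\mathbb A}\varphi. \tag{1}
$$
From the definition of $W$,
$$
W^\perp=\Bigl\{f:\ f=0\text{ on }|u|\le1,\ \int f(u)|u|^{-1/2}d^\times u=0\Bigr\}. \tag{2}
$$

**The Mellin transform of $E\varphi$.** Put $\eta_\chi=0$ for $\chi\ne1$. Put $\eta_1(s)=1/(1-s)$ for a number field and $\eta_1(s)=1/(q^{1-s}-1)$ for a function field. Then
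$$
\eta_\chi(s)=
\begin{cases}
\ \ \int_{|u|>1}\chi(u)|u|^{s-1}d^\times u, & \operatorname{Re}s<1,\\[2pt]
-\int_{|u|\le1}\chi(u)|u|^{s-1}d^\times u, & \operatorname{Re}s>1.
\end{cases}
$$
For $w\in W$ define
$$
M_{\chi,s}(w)=\int_{|u|\le1}w(u)\chi(u)|u|^{s-1/2}d^\times u+c(w)\,\eta_\chi(s).
$$
For $\varphi\in\mathcal S_{\le1}$ we have
$$
M_{\chi,s}(E\varphi)=Z(\varphi,\chi,s)\qquad(\operatorname{Re}s>0). \tag{3}
$$
Indeed, both sides are meromorphic there. They agree for $\operatorname{Re}s>1$, because the two terms containing $\int\varphi$ cancel by (1). On the critical line, the left side of (3) is the ordinary integral $\int_CE\varphi(u)\chi(u)|u|^{s-1/2}d^\times u$.

## 3. Proof of (c)⇒(b)⇒(a)

**(c)⇒(b).** If $\Delta=W$, then by (2) the elements of $\mathcal D_+$ are supported in $|u|>1$. The elements of $\mathcal D_-=I\mathcal D_+$ are then supported in $|u|<1$, so the two spaces are orthogonal.

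**(b)⇒(a).** By (1) and (b),
$$
IW^\perp\subset I\mathcal D_+=\mathcal D_-\subset\mathcal D_+^\perp=\Delta .
$$
Suppose $L(\rho,\chi)=0$ with $\operatorname{Re}\rho>\frac12$. The quasi-character $\omega=\chi|\cdot|^{\rho-1}$ is nontrivial, since otherwise $\rho$ would be a pole of $L(s,\chi)$. In particular $\eta_\chi(\rho)$ is finite. By Cauchy–Schwarz, $M_{\chi,\rho}$ is a continuous functional on $W$. By (3) and (F2) it vanishes on $\Delta$, hence on $IW^\perp$.

In view of (2), this says that for $h\in L^2(|u|<1)$,
$$
\int h(u)|u|^{1/2}d^\times u=0\quad\Longrightarrow\quad\int h(u)|u|^{1/2}\omega(u)\,d^\times u=0 .
$$
The second functional is therefore a multiple of the first, so $\omega$ is constant on $|u|<1$. Every element of $C$ is a quotient of two elements of modulus less than one. So $\omega$ is trivial, a contradiction. ∎

## 4. An approximate inverse of $L$

Call a function $m$ on the critical line *causal* if
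$$
m(s)=\int_{N\cap(0,1]}\lambda^{s-1/2}\,d\mu(\lambda)
$$
for a finite complex measure $\mu$. Causal functions form an algebra, by convolution of measures.

**Lemma.** *If $L(s)=L(s,\chi)$ satisfies RH, there are causal functions $m_n$ such that $|m_nL|\le1$ and $m_nL\to1$ almost everywhere on the critical line.*

*Proof for number fields.* Absolutely convergent Dirichlet series are causal, so $1/L(s+2)$ is causal by the Euler product. If $\operatorname{Re}\beta<\frac12$, then $1/(s-\beta)=\int_0^1\lambda^{s-\beta}\,d\lambda/\lambda$ is causal. Hence so is $(s-\beta')/(s-\beta)$, for any $\beta'\in\mathbb C$.

Under RH we have $\xi(0)\ne0$. Compute $\xi(s+2)/\xi(s)$ once from the Hadamard product and once from $\Gamma(x+1)=x\Gamma(x)$. Comparing the results gives
$$
\frac1{L(s)}=m_0(s)\prod_j\frac{s+2-\rho_j}{s-\rho_j}\,e^{2/\rho_j}, \tag{4}
$$
where
$$
m_0(s)=\frac{e^{2b}}{L(s+2)}\left(\frac{s(s-1)}{(s+1)(s+2)}\right)^{\delta}\prod_{k=1}^d\frac2{s+\kappa_k}
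$$
is causal. Truncate the product in (4) and move its poles slightly to the left:
$$
m_n(s)=m_0(s)\prod_{j\le n}\frac{s+2-\rho_j}{s+n^{-2}-\rho_j}\,e^{2/\rho_j}.
$$
This function is causal because $\operatorname{Re}\rho_j=\frac12$.

Let $s$ be a point of the critical line other than the $\rho_j$. By (4),
$$
m_n(s)L(s)=\prod_{j\le n}\frac{s-\rho_j}{s-\rho_j+n^{-2}}\ \cdot\ \prod_{j>n}\frac{s-\rho_j}{s-\rho_j+2}\,e^{-2/\rho_j}.
$$
Every factor has modulus at most $1$, since $s-\rho_j$ is purely imaginary and $\operatorname{Re}(1/\rho_j)>0$. Put $\varepsilon=\min_j|s-\rho_j|>0$. The first product has at most $n$ factors, each within $1/(\varepsilon n^2)$ of $1$, so it tends to $1$. The second is the tail of a convergent product, so it also tends to $1$.

*Proof for function fields.* The causal functions are the absolutely convergent power series in $z$ on $|z|=1$, and RH says that $|\alpha_j|=1$. So
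$$
m_n=Q(z)\prod_j\bigl(1+\tfrac1n-\alpha_jz\bigr)^{-1}
$$
is causal, and
$$
m_nL=\prod_j\frac{1-\alpha_jz}{1-\alpha_jz+\frac1n}.
$$
Each of these finitely many factors has modulus at most $1$, since $\operatorname{Re}(1-\alpha_jz)\ge0$. It tends to $1$ unless $\alpha_jz=1$. ∎

## 5. Proof of (a)⇒(c)

Let $f\in\mathcal D_+$. We show that $f=0$ on $|u|\le1$. By Fourier expansion on $C^1$, it suffices to show that for each $\chi$ the function
$$
f_\chi(r)=\int_{C^1}f(yr)\chi(y)\,dy\ \in L^2(N)
$$
vanishes for $r\le1$.

Write $\hat g(s)=\int_Ng(r)r^{s-1/2}d^\times r$, with $s=\frac12+it$, for the Fourier–Plancherel transform on $N$. Integrals in $t$ are over $\mathbb R$, or over one period for a function field.

**A test function.** Let $g_0\in C_c^\infty(0,1)$ be nonnegative with $\int g_0\,dr/r=1$. Define $\varphi=\prod\varphi_\nu\in\mathcal S_{\le1}$ by
$$
\varphi_\nu(x)=
\begin{cases}
\mathbf 1_{|x|_\nu\le1}, & \nu\text{ finite, }\chi_\nu\text{ unramified},\\
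\overline{\chi_\nu(x)}\,\mathbf 1_{|x|_\nu=1}, & \nu\text{ finite, }\chi_\nu\text{ ramified},\\
\overline{\chi_\nu(x)}\,|x|_\nu^{-1/2}g_0(|x|_\nu), & \nu\text{ infinite}.
\end{cases}
$$
This is the standard choice, also made in [4]. Let $g$ be the multiplicative convolution of copies of $g_0$, one for each infinite place. For a function field, let $g=\mathbf 1_{\{1\}}$. By (3) and (F2), the transform of $(E\varphi)_\chi\in L^2(N)$ is a positive constant times $L(s,\chi)\hat g(s)$.

**Orthogonality.** For $y\in C^1$ and $\lambda\in N\cap(0,1]$ we have $\langle U(y\lambda)E\varphi,f\rangle=0$. Multiplying by $\overline{\chi(y)}$ and integrating over $y$ gives
$$
\int_N(E\varphi)_\chi(r/\lambda)\,\overline{f_\chi(r)}\,d^\times r=0 .
$$
By Plancherel's theorem,
$$
\int\lambda^{s-1/2}\,L(s,\chi)\,\hat g(s)\,\overline{\hat f_\chi(s)}\,dt=0\qquad(\lambda\in N,\ \lambda\le1). \tag{5}
$$
The integrand is integrable, since $L\hat g$ and $\hat f_\chi$ are square integrable.

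**Removing $L$.** By Fubini's theorem, (5) remains true when $\lambda^{s-1/2}$ is replaced by any causal function. Replace it by $\lambda^{s-1/2}m_n(s)$, with $m_n$ from the Lemma, and let $n\to\infty$. Dominated convergence, with majorant $|\hat g\hat f_\chi|$, gives (5) without the factor $L$. By Plancherel again,
$$
\int_Ng(r/\lambda)\,\overline{f_\chi(r)}\,d^\times r=0\qquad(\lambda\in N,\ \lambda\le1).
$$
For a function field this says that $f_\chi(\lambda)=0$. For a number field, let the support of $g_0$ shrink to $1$. Then $g$ is an approximate identity, so $f_\chi=0$ almost everywhere on $(0,1]$.

Thus $\Delta$ contains $L^2(|u|\le1)$, which is the hyperplane $c(w)=0$ of $W$. By (1), any $\varphi\in\mathcal S_{\le1}$ with $\int\varphi\ne0$ gives an element of $\Delta$ outside this hyperplane. Hence $\Delta=W$, and the Theorem is proved. ∎

## 6. Complements

Nothing in this section is used in the proof of the Theorem.

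### 6.1. Burnol's form of the closure criterion

Let $\mathbb H^2=L^2(|u|\le1)$ and $Vf=f-k*f$. Here $k(u)=|u|^{1/2}\mathbf 1_{|u|\le1}$ for a number field, and
$$
k(u)=(q^{1/2}-q^{-1/2})|u|^{1/2}\mathbf 1_{|u|<1}+(1-q^{-1/2})\mathbf 1_{|u|=1}
$$
for a function field. The closure criterion of [4] states that $V\Delta\subset\mathbb H^2$, with equality if and only if (a) holds. This follows from (1) and the Theorem once we know that $V$ is unitary and $VW=\mathbb H^2$.

The multiplier of $V$ is $1$ for $\chi\ne1$. For $\chi=1$ it is $(s-1)/s$ or $(1-\sqrt q\,z)/(\sqrt q-z)$. These have modulus one on the critical line, so $V$ is unitary.

Since $\int k(u)|u|^{1/2}d^\times u=1$, each $w\in W$ satisfies $k*w=w$ on $|u|>1$. Hence $VW\subset\mathbb H^2$. Conversely, for $h\in\mathbb H^2$ and $|u|>1$,
$$
V^*h(u)=-\int k(x/u)h(x)\,d^\times x
$$
is a constant times $|u|^{-1/2}$. Hence $V^{-1}\mathbb H^2\subset W$.

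### 6.2. The other Lax–Phillips axioms

These hold unconditionally. We check them for $\mathcal D_+$; applying $I$ gives them for $\mathcal D_-$.

* We have $U(a)\mathcal D_+\subset\mathcal D_+$ for $|a|\ge1$, because $\Delta$ is stable under contractions.
* By (1) and (2), $\bigcup_aU(a)\mathcal D_+$ contains all compactly supported $f\in L^2$ with $\int f(u)|u|^{-1/2}d^\times u=0$. These are dense, because $|u|^{-1/2}\notin L^2(C)$.
* If $f\in\bigcap_aU(a)\mathcal D_+$, then (5), whose proof did not use RH, holds for all $\lambda\in N$. So $L\hat g\,\overline{\hat f_\chi}=0$ almost everywhere. The zeros of $L\hat g$ are isolated, so every $f_\chi$ vanishes and $f=0$.

### 6.3. Why $|v|\le1$ is needed

Suppose $K$ has an infinite place or a place of degree one. Then any box $P(v)$ with $|v|\le1$ can be enlarged at that place to a box of modulus exactly one. So our definitions coincide with those of [4].

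Now let $K$ be a function field with no place of degree one. An example is the function field of $y^2=-(x^3-x)^2-1$ over $\mathbb F_3$. Suppose $\mathcal S_{\le1}$ is defined with $|v|=1$.

Such a box $P(v)$ contains no idele $u$ of modulus $q^{-1}$, since $u/v$ would define an effective divisor of degree one. So each $E\varphi$ with $\varphi\in\mathcal S_{\le1}$ is constant on $|u|=q^{-1}$, and also on $|u|=q$. Take any nonzero $f\in L^2(C)$ of mean zero supported on $|u|=q$. Both $f$ and $If$ lie in $\mathcal D_+$, so $f\in\mathcal D_+\cap\mathcal D_-$.

Causality therefore fails under that definition, although RH holds for $K$ by Weil's theorem [15]. With $|v|\le1$, the Theorem holds for every global field.
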